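\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\fe}{\mathrm{fe}}
\newcommand{\ze}{\mathrm{ze}}
\newcommand{\be}{\mathrm{be}}
\newcommand{\ie}{\mathrm{ie}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title[Asymptotics near transition points]{A short proof of full semiclassical asymptotics near transition points}
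\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sussman showed that, near a transition point of any order $\kappa\geq -1$, solutions of the 1D semiclassical Schr\"odinger equation are of exponential-polyhomogeneous type on a blown-up rectangle, and that they have a Langer--Olver representation with polyhomogeneous coefficients. We give a short, self-contained proof of both statements. The idea is to expand the phase of a solution, whose derivative has no logarithms. Borel's lemma and one integral equation then produce exact solutions, and no expansion at the front face has to be constructed. The proof also shows that there are no logarithms at the front face when $\kappa$ is odd.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the $h\to0^+$ behavior of solutions of $Pu=0$, where
\begin{equation}\label{eq:P}
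P=-h^2\frac{\partial^2}{\partial z^2}+\varsigma z^\kappa W(z)+h^2\psi(z,h),\qquad 0<z\leq Z.
\end{equation}
Here $\varsigma=\pm1$, $\kappa\geq-1$ is an integer, and $W$ is smooth and positive on $[0,Z]$. The complex-valued function $\psi$ may be singular at the transition point $z=0$, in the manner described in \S\ref{subsec:allowed}. Throughout, $\bbN=\{0,1,2,\dots\}$ and
\[
m=\kappa+2,\qquad \eps=h^{2/m},\qquad \lambda=z/\eps,\qquad
\omega=\begin{cases}1&(\varsigma=1),\\ i&(\varsigma=-1).\end{cases}
\]
The qualitative form of the main result of \cite{Sus} is the following. Its terms are defined in \S\ref{subsec:M} and \S\ref{subsec:primer}.

\begin{theorem}[Sussman]\label{thm1}
Let $Pu=0$, and suppose that $u(Z,h)$ and $\partial_zu(Z,h)$ are of exponential-polyhomogeneous type on $[0,\infty)_h$. Then $u$ is of exponential-polyhomogeneous type on the manifold-with-corners $M$.
\end{theorem}

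The precise form, with explicit index sets, is Theorem~\ref{thm2} below. We prove both in full, using no result of \cite{Sus}. Apart from basic facts about linear ODE and polyhomogeneous functions, the only input is Borel's lemma.

The proof rests on one formula. If $W=1$ and $\Lambda$ is large, then in the region $\lambda\geq\Lambda$ there are exact solutions
\begin{equation}\label{eq:key}
u_\pm=\lambda^{-\kappa/4}\exp\Big(\pm\frac{2\omega}{m}\lambda^{m/2}\Big)\,z^{\pm\omega h\,c(h^2)}\,A_\pm\big(z,\lambda^{-m/2}\big),
\end{equation}
where $c$ and $A_\pm$ are \emph{smooth} functions of their arguments, $A_\pm(z,0)=1$, and $c=0$ if $\kappa$ is odd. The logarithms that appear as $h\to0$ all come from expanding $z^{\pm\omega hc(h^2)}$.

\subsection{The compactification}\label{subsec:M}
The space $M$ is the rectangle $[0,Z]_z\times[0,\infty)_{h^2}$ with the corner $z=h=0$ blown up so as to resolve $\lambda$. Two charts cover it.
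\begin{itemize}
\item The \emph{outer chart} has coordinates $x=z\in[0,Z]$ and $t=h^2/z^m=\lambda^{-m}\in[0,\infty)$. In it, the edges are $\ze=\{t=0\}$, $\fe=\{x=0\}$, and $\ie=\{x=Z\}$.
\item The \emph{inner chart} has coordinates $\lambda,\eps\geq0$, with $\lambda\eps\leq Z$. In it, the edges are $\be=\{\lambda=0\}$, $\fe=\{\eps=0\}$, and $\ie=\{\lambda\eps=Z\}$.
\end{itemize}
We let $\varrho_{\mathrm e}$ be any smooth defining function of the edge $\mathrm e$. For instance, one can take $\varrho_\fe=(z^m+h^2)^{1/m}$, $\varrho_\ze=h^2/\varrho_\fe^m$, and $\varrho_\be=z/\varrho_\fe$.\footnote{The function $z+h^{2/m}$ is offered as $\varrho_\fe$ in \cite{Sus}. For $m\geq2$, it is not smooth in the outer chart: it equals $x(1+t^{1/m})$. We take the smooth structure from the two charts, as the proofs in \cite{Sus} do. The distinction does not affect which functions are polyhomogeneous.} The vector field $D=z\partial_z$, taken at fixed $h$, is
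\begin{equation}\label{eq:D}
D=x\partial_x-mt\partial_t\quad\text{(outer chart)},\qquad D=\lambda\partial_\lambda\quad\text{(inner chart)}.
\end{equation}

\subsection{Bibliographic remarks}
The classical theory, for $\kappa\in\{-1,0,1\}$, is due to Langer and Olver; see \cite{Langer} and \cite[Chps.\ 6, 11, 12]{Olver}. The only earlier proof of Theorems~\ref{thm1} and~\ref{thm2} that we know is that of \cite{Sus}, from which we take the space $M$, the statements, and the use of Langer's change of variable. That proof solves the Langer--Olver recursion at $\ze$, tracking index sets by induction. It then constructs a second series at $\fe$, and removes the remaining error using estimates weighted by the modulus functions of the model solutions. We need none of these three steps. (The refinement for $|\kappa|\leq1$ in \cite[Thm.\ 3]{Sus} is a separate result, which we do not discuss.)

The closest work in method is that of Kristiansen--Szmolyan \cite{KS}. They treat a simple turning point, with coefficients of finite smoothness, by approximately diagonalizing the equation in an outer chart of a blowup and continuing through the inner chart. For analytic equations, Fruchard--Sch\"afke \cite{FS} have a theory of composite expansions which covers turning points of higher order. The thesis of Sobotta, described in \cite[\S1.6]{Sus}, constructs quasimodes for a wider class of ODEs.

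The individual tools used below are old. Writing solutions as $p^{-1/2}\exp(\pm\int p)$ goes back to Kummer; see \cite{HBR} for a modern use. That $p$ can be taken odd in $h$ is standard in exact WKB analysis \cite{KT}. The integral equation in \S\ref{sec:error} is of the kind in \cite[Chp.\ 6]{Olver}, with Levinson's choice of endpoints \cite{Levinson}. The interpretation of logarithms as resonances in a blowup chart is familiar from dynamical systems \cite{Popovic}. Our contribution is to see that these tools, applied in the outer chart, give the whole theorem.

\subsection{Primer on polyhomogeneity}\label{subsec:primer}
We follow \cite{Melrose,Grieser}. A function $f$ is \emph{polyhomogeneous} at $x=0$, with index set $\calE\subset\bbC\times\bbN$, if
\[
f\sim\sum_{(j,k)\in\calE}f_{j,k}\,x^j\log^kx,
\]
and the expansion remains valid after applying $x\partial_x$ and tangential derivatives any number of times. At a corner, the expansion is required to hold with values in the polyhomogeneous functions of the other variable. The index set $\bbN\times\{0\}$ means smoothness. Polyhomogeneity is local and coordinate invariant, and is preserved by sums and products. A polyhomogeneous function of $h$ is polyhomogeneous on $M$, because $h=x^{m/2}t^{1/2}=\eps^{m/2}$ is a monomial in each chart.

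A function is of \emph{exponential-polyhomogeneous type} if it is a finite sum $\sum_je^{\vartheta_j}f_j$ with all $\vartheta_j,f_j$ polyhomogeneous. We write $\calA^{\calE,\calG}(M)$ for the functions that are smooth at $\ze$ and $\ie$ and have index sets $\calE$ at $\fe$ and $\calG$ at $\be$. We drop $\calG$ when $\be$ plays no role.

Logarithms at $\fe$ will enter only through the function $\ell$, and are counted by the index set $\calE_0$, defined as follows:
\begin{equation}\label{eq:E0}
\begin{aligned}
\ell(x)&=0,&\calE_0&=\bbN\times\{0\}&&(\kappa\text{ odd}),\\
\ell(x)&=x^{m/2}\log x,\quad&\calE_0&=\{(j,k)\in\bbN^2:km/2\leq j+1\}\quad&&(\kappa\text{ even}).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:taylor}
Let $f(x,x',y)$ be smooth, with $f(0,x',0)=0$. Then $x^{-1}f(x,x',\ell(x))$ is polyhomogeneous at $x=0$ with index set $\calE_0$, smoothly in $x'$.
\end{lemma}
\begin{proof}
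Taylor expand $f$ in $(x,y)$, with a remainder of degree $N$. The terms are multiples of $x^j\ell(x)^k$ with $(j,k)\neq(0,0)$, and dividing these by $x$ gives terms allowed by $\calE_0$. The remainder is $O(x^{N-1})$, as are all of its derivatives under $x\partial_x$ and $\partial_{x'}$.
\end{proof}

\section{Examples}
For even $\kappa$, the proof will show that $c(0)$ in \eqref{eq:key} is $\varsigma/2$ times the Taylor coefficient of $z^{m/2}$ in $z^2\psi(z,0)$. This accounts for the two examples with logarithms in \cite{Sus}.
\begin{itemize}
\item For the hydrogen atom at high energy, $\kappa=0$, $\varsigma=-1$, and $\psi=l(l+1)/z^2-\mathsf Z/z$. So $c(0)=\mathsf Z/2$, and $z^{\pm ih\mathsf Z/2}$ is the usual Coulomb correction to the phase.
\item For $P=-h^2\partial_z^2+z^2-h^2$, we have $m=4$ and $c(0)=-1/2$. The factors $z^{\mp h/2}$ are those in the large-argument expansions of the parabolic cylinder functions.
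\end{itemize}

\section{A more precise theorem}

\subsection{Allowed singularities}\label{subsec:allowed}
As in \cite{Sus}, we assume that $z^2\psi\in C^\infty(M)$ and that $z^2\psi$ is constant on $\be$. Define $\alpha$, with $\Re\alpha\geq0$, and $\Psi$ by
\[
z^2\psi|_\be=\alpha^2-\tfrac14,\qquad z^2\psi|_\fe=\alpha^2-\tfrac14+\Psi(\lambda).
\]
Let $\calQ$ be the two-dimensional space of solutions on $\lambda>0$ of the model equation
\begin{equation}\label{eq:model}
Q''=\Big[\varsigma\lambda^\kappa+\frac{1}{\lambda^2}\Big(\alpha^2-\frac14+\Psi\big(W(0)^{-1/m}\lambda\big)\Big)\Big]Q.
\end{equation}

\subsection{Statement of the main theorem}
Langer's variable is $\zeta=z\xi(z)$, where
\[
\zeta(z)=\Big(\frac m2\int_0^zy^{\kappa/2}\sqrt{W(y)}\dd y\Big)^{2/m},\qquad
\xi(z)=\Big(\frac m2\int_0^1\tau^{\kappa/2}\sqrt{W(\tau z)}\dd\tau\Big)^{2/m}.
\]
The function $\xi$ is smooth and positive on $[0,Z]$. Let $\calG$ be the index set consisting of $(j,0)$ and $(2\alpha+j,0)$ for $j\in\bbN$, together with $(2\alpha+j,1)$ if $2\alpha\in\bbN$.

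\begin{theorem}\label{thm2}
There exist $h_0>0$ and $\beta,\gamma\in\calA^{\calE_0}(M)$, with supports disjoint from $\be$, such that the following holds. For every $Q\in\calQ$ there is a $\delta\in\calA^{\calE_0,\calG}(M)$, with support disjoint from $\ie\cup\ze$, for which
\begin{equation}\label{eq:main}
u=\sqrt[4]{\frac{\xi^\kappa}{W}}\,\Big[(1+\varrho_\ze\varrho_\fe\beta)\,Q\Big(\frac\zeta\eps\Big)+\varrho_\ze^{(\kappa+1)/(\kappa+2)}\varrho_\fe\gamma\,Q'\Big(\frac\zeta\eps\Big)\Big]+\varrho_\be^{1/2-\alpha}\varrho_\fe\delta
\end{equation}
satisfies $Pu=0$ for $h<h_0$.
\end{theorem}

This contains \cite[Thm.\ 2]{Sus}. For even $\kappa$, our $\calE_0$ is exactly the index set there. For odd $\kappa$, the index set there is $\{(j,k)\in\bbN^2:km\leq j+1\}$, and a footnote suggests that the logarithms cancel. Theorem~\ref{thm2} shows that they do. In addition, $\beta$ and $\gamma$ do not depend on $Q$, and $\calG$ is explicit.

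\subsection{Sketch of proof}
After reducing to $W=1$ in \S\ref{sec:Langer}, we proceed in three steps.
\begin{enumerate}
\item In \S\ref{sec:phase}, we find a phase which solves the problem up to an error that is smooth in the outer chart and vanishes to infinite order at $\ze$.
\item In the variables $(\lambda,\eps)$, such an error is a rapidly decaying potential on a half-line, depending smoothly on $\eps\geq0$. It is removed in \S\ref{sec:error} by a Neumann series. Smoothness at $\fe$ is then just smooth dependence on $\eps$. This proves \eqref{eq:key}.
\item In \S\ref{sec:low}, we treat bounded $\lambda$, where the equation is a smooth family of regular singular ODEs.
\end{enumerate}
Theorem~\ref{thm2} follows in \S\ref{sec:main} by solving a $2\times2$ linear system, and Theorem~\ref{thm1} is deduced in Appendix~\ref{sec:ivp}.

\section{Reduction to $W=1$}\label{sec:Langer}
We have $\zeta^\kappa\zeta'^2=z^\kappa W$, so $\zeta'>0$ on $[0,Z]$ and $\zeta'^{-1/2}=(\xi^\kappa/W)^{1/4}$. The map $(z,h)\mapsto(\zeta,h)$ reads
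\[
(x,t)\mapsto\big(x\xi(x),\,t\xi(x)^{-m}\big),\qquad(\lambda,\eps)\mapsto\big(\lambda\xi(\lambda\eps),\,\eps\big)
\]
in the two charts, and its inverse has the same form. So it is a diffeomorphism from $M$ to the corresponding space over $[0,\zeta(Z)]$. On $\fe$, it multiplies $\lambda$ by $\xi(0)=W(0)^{1/m}$.

Substituting $u=\zeta'^{-1/2}\tilde u(\zeta,h)$ turns $Pu=0$ into $(-h^2\partial_\zeta^2+\varsigma\zeta^\kappa+h^2\tilde\psi)\tilde u=0$, where
\[
\zeta^2\tilde\psi=(\xi/\zeta')^2\Big(z^2\psi-z^2\zeta'^{1/2}\big(\zeta'^{-1/2}\big)''\Big).
\]
This is smooth on $M$. It agrees with $z^2\psi$ on $\fe\cup\be$, since there $z=0$ and $\xi=\zeta'$. So the new operator satisfies our hypotheses, with $W=1$ and the same $\alpha$ and $\calQ$. A change of defining functions only multiplies $\beta,\gamma,\delta$ by smooth factors. It therefore suffices to prove both theorems for $W=1$, which we assume from now on.

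Finally, put $u=\lambda^{1/2}v$. Then $Pu=0$ is equivalent to $Lv=0$, where
\begin{equation}\label{eq:L}
L=D^2-\varsigma\lambda^m-a,\qquad a=z^2\psi+\tfrac14\in C^\infty(M),\qquad a|_\be=\alpha^2.
\end{equation}
Setting $\eps=0$ in the inner chart gives the equation satisfied by $\lambda^{-1/2}Q$ for $Q\in\calQ$.

\section{The phase at $\ze$}\label{sec:phase}
We work in the outer chart, and write $\rho=t^{1/2}=\lambda^{-m/2}$. Extend $a$ smoothly to $0\leq x\leq2Z$, $0\leq t\leq1$. A function is \emph{flat} if it is smooth and vanishes to infinite order at $t=0$. Multiplying a flat function by a power of $\rho$, or by a smooth function of $(x,\rho)$, leaves it flat.

We use Borel's lemma \cite[Thm.\ 1.2.6]{Hormander}: any sequence of smooth functions of $x$ on a compact interval is the sequence of Taylor coefficients at $t=0$ of a smooth function of $(x,t)$. We also use the following elementary fact, both here and in \S\ref{sec:low}.

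\begin{lemma}\label{lem:euler}
For $b\in\bbC$ and $f\in C^\infty[0,X]$, there are $s\in C^\infty[0,X]$ and $c\in\bbC$, with $c=0$ unless $b\in\bbN$, such that
\[
(x\partial_x-b)(s+cx^b\log x)=(x\partial_x-b)s+cx^b=f.
\]
If $f$ depends smoothly on a parameter, then so do $s$ and $c$.
\end{lemma}
\begin{proof}
Fix $N\in\bbN$ with $N>\Re b$, and write $f=\sum_{j<N}f_jx^j+x^NF(x)$. Take $c=f_b$ if $b\in\bbN$, and
\[
s=\sum_{j<N,\ j\neq b}\frac{f_jx^j}{j-b}+x^N\int_0^1\tau^{N-b-1}F(\tau x)\dd\tau.\qedhere
\]
\end{proof}

Given a function $\sigma$, define
\begin{equation}\label{eq:w}
\nu=(D-\tfrac m2)\sigma,\qquad n=1+t\nu,\qquad
w_\pm=\lambda^{-m/4}n^{-1/2}\exp\Big(\pm\omega\Big(\frac2m\lambda^{m/2}+\rho\sigma\Big)\Big).
\end{equation}
Applying $D$ to the exponent gives $p=\pm\omega\lambda^{m/2}n$, and the prefactor is a constant multiple of $p^{-1/2}$. Hence $2Dw_\pm/w_\pm=2p-Dp/p$ and $D^2w_\pm=(p^2+p^{1/2}D^2p^{-1/2})w_\pm$. Thus, for both signs,
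\begin{equation}\label{eq:R}
Lw_\pm=Rw_\pm,\qquad R=2\varsigma\nu+\varsigma t\nu^2+n^{1/2}(D-\tfrac m4)^2n^{-1/2}-a.
\end{equation}

\begin{proposition}\label{prop:phase}
There are smooth functions $s(x,t)$ and $c$, with $c=0$ if $\kappa$ is odd, such that for
\begin{equation}\label{eq:sigma}
\sigma=s(x,t)+c(h^2)\ell(x)
\end{equation}
the function $\nu$ is smooth in $(x,t)$ and $R$ is flat, for $0\leq x\leq2Z$ and $t$ small.
\end{proposition}
\begin{proof}
By \eqref{eq:D}, $D(t^kf(x))=t^k(x\partial_x-mk)f$. So if $\nu\sim\sum_kt^k\nu_k(x)$, then the coefficient of $t^k$ in $R$ is $2\varsigma\nu_k$ plus a smooth function of $x$ determined by $a$ and $\nu_0,\dots,\nu_{k-1}$. Setting these coefficients to zero defines $\nu_k\in C^\infty[0,2Z]$ recursively, beginning with $\nu_0=\frac\varsigma2(a(x,0)-m^2/16)$. Any smooth $\nu$ with this Taylor series makes $R$ flat.

By Lemma~\ref{lem:euler}, there are smooth $s_k$ and constants $c_k$ with
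\begin{equation}\label{eq:sk}
\big(x\partial_x-mk-\tfrac m2\big)s_k+c_kx^{mk+m/2}=\nu_k.
\end{equation}
If $m$ is odd, then $mk+m/2\notin\bbN$, so every $c_k$ is zero, and we take $c=0$. Otherwise, choose a smooth $c(\tau)\sim\sum_kc_k\tau^k$. In either case, choose a smooth $s\sim\sum_kt^ks_k(x)$. Since $Dh=0$ and $h^2=x^mt$,
\[
\nu=(D-\tfrac m2)s+c(x^mt)\,x^{m/2}.
\]
This is smooth, and by \eqref{eq:sk} its Taylor coefficients at $t=0$ are the $\nu_k$.
\end{proof}

Fix this $\sigma$, and fix $\Lambda_0\geq1$ such that $|t\nu|\leq1/2$ for $x\leq2Z$ and $\lambda\geq\Lambda_0$.

\section{Error analysis}\label{sec:error}
For $\Lambda\geq\Lambda_0$, let $V=\{0\leq x\leq Z,\ 0\leq t\leq\Lambda^{-m}\}$. This is the part of $M$ where $\lambda\geq\Lambda$.

\begin{proposition}\label{prop:error}
If $\Lambda$ is large enough, there are nowhere vanishing $g_\pm\in C^\infty(V)$, with $g_\pm-1$ flat, such that $L(w_\pm g_\pm)=0$.
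\end{proposition}
\begin{proof}
Fix the sign. Choose $\chi\in C_{\mathrm c}^\infty([0,2Z);[0,1])$ equal to $1$ on $[0,Z]$. On the half-strip $\lambda\geq\Lambda_0$, $0\leq\eps\leq Z$, with $x=\lambda\eps$ and $t=\lambda^{-m}$, define
\[
p=\pm\omega\big(\lambda^{m/2}+\lambda^{-m/2}\chi(x)\nu\big),\qquad f=\chi(x)R/p.
\]
Note that $|p|\geq\lambda^{m/2}/2$. Since $\partial_\eps=\lambda\partial_x$ and $R$ is flat, we have, uniformly in $\eps$,
\begin{equation}\label{eq:pf}
D^j\partial_\eps^kp=O(\lambda^{k+m/2}),\qquad D^j\partial_\eps^kf=O(\lambda^{-\infty})\qquad(j,k\in\bbN).
\end{equation}
On $V$, we have $L(w_\pm g)=w_\pm\,[D^2g+(2p-Dp/p)Dg+Rg]$. So it suffices to solve
\begin{equation}\label{eq:system}
Dg=pq,\qquad Dq+2pq=-fg.
\end{equation}
Let $\lambda_*=\Lambda$ if $\pm\omega=1$, which is the exponentially growing case, and let $\lambda_*=\infty$ otherwise. Suppressing the dependence on $\eps$, put $E(\lambda,\mu)=\exp\big(2\int_\lambda^\mu p(\lambda')\dd\lambda'/\lambda'\big)$ and
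\[
Jg(\lambda)=\int_\lambda^{\lambda_*}E(\lambda,\mu)f(\mu)g(\mu)\frac{\mathrm d\mu}{\mu},\qquad
Kg(\lambda)=-\int_\lambda^\infty p(\mu)\,Jg(\mu)\frac{\mathrm d\mu}{\mu}.
\]
If $g=1+Kg$, then $g$ and $q=Jg$ solve \eqref{eq:system}.

We estimate the kernel of $J$. All constants below are independent of $\eps$ and of $\Lambda\geq\Lambda_0$. The term $\lambda^{-m/2}\chi\nu$ in $p$ is integrable against $\mathrm d\lambda/\lambda$, uniformly in $\eps$. So, for $\mu$ between $\lambda$ and $\lambda_*$ and any $N\in\bbN$,
\[
|E(\lambda,\mu)|\leq C\exp\Big(\frac4m\Re(\pm\omega)\big(\mu^{m/2}-\lambda^{m/2}\big)\Big)\leq C_N\Big(\frac\mu\lambda\Big)^N.
\]
If $\lambda_*=\infty$, the second inequality holds because $\mu\geq\lambda$ and $\Re(\pm\omega)\leq0$. If $\lambda_*=\Lambda$, it holds because $\mu\leq\lambda$ and $\lambda^{-N}\exp(\frac4m\lambda^{m/2})$ is eventually increasing. By \eqref{eq:pf}, each $\eps$-derivative of $E$ is bounded by $|E|$ times a polynomial in $\lambda\mu$. The rapid decay of $f$ absorbs any power of $\mu$. Therefore
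\begin{equation}\label{eq:kernel}
\big|\partial_\eps^k\big(E(\lambda,\mu)f(\mu)\big)\big|\leq C_{k,N}(\lambda\mu)^{-N}\qquad(k,N\in\bbN).
\end{equation}

Let $\calX_N$ be the Banach space of continuous functions on $[\Lambda,\infty)$ with norm $\sup\lambda^N|g|$. By \eqref{eq:kernel}, for every $N$, the operator $J:\calX_0\to\calX_N$ is bounded uniformly in $\Lambda$, and is a $C^\infty$ function of $\eps\in[0,Z]$ in operator norm. By \eqref{eq:pf}, the same is true of $K$. In particular,
\[
\|K\|_{\calX_0\to\calX_0}\leq\Lambda^{-1}\|K\|_{\calX_0\to\calX_1}\leq\tfrac13
\]
for large $\Lambda$. Then $g=(1-K)^{-1}1$ is a smooth function of $\eps$ with values in $\calX_0$, and $|g-1|\leq1/2$. Consequently, $g-1=Kg$ and $q=Jg$ are smooth functions of $\eps$ with values in every $\calX_N$. By \eqref{eq:system}, \eqref{eq:pf}, and induction on $j$,
\[
D^j\partial_\eps^k(g-1),\ D^j\partial_\eps^kq=O(\lambda^{-\infty})\qquad(j,k\in\bbN).
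\]
Since $\partial_x=\lambda^{-1}\partial_\eps$ and $\partial_t=m^{-1}\lambda^m(\eps\partial_\eps-D)$, every derivative of $g-1$ in $(x,t)$ is $O(t^\infty)$ on $V$. So $g-1$ is flat.
\end{proof}

Fix $\Lambda$ large enough for both signs. We now have the exact solutions
\begin{equation}\label{eq:upm}
u_\pm=\lambda^{1/2}w_\pm g_\pm=\lambda^{-\kappa/4}n^{-1/2}g_\pm\exp\Big(\pm\omega\Big(\frac2m\lambda^{m/2}+\rho\sigma\Big)\Big)
\end{equation}
of $Pu=0$ on $V$. Since $\rho\sigma=\rho s+hc(h^2)\log z$, this is \eqref{eq:key}. For $\eps<Z/\Lambda$, we extend $u_\pm$ as solutions to all of $0<z\leq Z$.

For even $\kappa$, we have $\ell(\lambda\eps)=\lambda^{m/2}(\ell(\eps)+\eps^{m/2}\log\lambda)$. So, for every $\kappa$,
\begin{equation}\label{eq:inner}
u_\pm\text{ is a smooth function of }\big(\lambda,\eps,\ell(\eps)\big)\text{ for }\Lambda\leq\lambda<\infty.
\end{equation}
Thus, as $\eps\to0$, $u_\pm$ converges with all $\lambda$-derivatives to a solution of \eqref{eq:model}. We extend this limit to an element $Q_\pm\in\calQ$. On $\lambda\geq\Lambda$, it is given by \eqref{eq:upm} with $x$ and $\ell(x)$ set to zero.

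\section{Analysis at the low corner of $\fe$}\label{sec:low}
The next lemma is the Frobenius method with smooth coefficients and a parameter. We include a proof for completeness.

\begin{lemma}\label{lem:frobenius}
Let $I$ be a compact interval, $e\in C^\infty([0,X]_\lambda\times I_\eps)$, and $\Re\alpha\geq0$. The equation $D^2v=(\alpha^2+\lambda e)v$, with $D=\lambda\partial_\lambda$, has solutions
\[
v_1=\lambda^\alpha f_1,\qquad v_2=\lambda^{-\alpha}f_2+d(\eps)\,v_1\log\lambda,\qquad v_1Dv_2-v_2Dv_1=1,
\]
where $f_1,f_2\in C^\infty([0,X]\times I)$, $d\in C^\infty(I)$, and $d=0$ unless $2\alpha\in\bbN$.
\end{lemma}
\begin{proof}
The equation for $f_1$ is $D(D+2\alpha)f_1=\lambda ef_1$. Put $F_0=1$ and
\[
F_{j+1}(\lambda,\eps)=\int_0^1\!\!\int_0^1r^{j+2\alpha}\tau^j\,(eF_j)(r\tau\lambda,\eps)\dd r\dd\tau.
\]
Then $D(D+2\alpha)(\lambda^{j+1}F_{j+1})=\lambda^{j+1}eF_j$, and $\|F_{j+1}\|_{C^k}\leq C_k(j+1)^{-2}\|F_j\|_{C^k}$. So $f_1=\sum_j\lambda^jF_j$ converges in every $C^k$, solves the equation, and equals $1$ at $\lambda=0$.

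For small $\lambda$, where $f_1\neq0$, Lemma~\ref{lem:euler} gives smooth $s$ and $d$ with
\[
(D-2\alpha)(s+d\lambda^{2\alpha}\log\lambda)=f_1^{-2}.
\]
This says that $D(\lambda^{-2\alpha}s+d\log\lambda)=v_1^{-2}$. So $v_2=v_1(\lambda^{-2\alpha}s+d\log\lambda)$ is a second solution, with the stated form and Wronskian. It continues smoothly to $(0,X]\times I$ as a solution of the ODE.
\end{proof}

Let $\eps_0=Z/(4\Lambda)$, and let $U=\{0\leq\lambda\leq4\Lambda,\ 0\leq\eps\leq\eps_0\}\subset M$.

\begin{proposition}\label{prop:low}
On $U$, we have $u_\pm-Q_\pm\in\lambda^{1/2-\alpha}\eps\,\calA^{\calE_0,\calG}$.
\end{proposition}
\begin{proof}
By \eqref{eq:L} and $m\geq1$, the equation $Lv=0$ on $U$ has the form in Lemma~\ref{lem:frobenius}. So $u_\pm=\lambda^{1/2}(k_1v_1+k_2v_2)$, where $k_1,k_2$ are Wronskians, which we evaluate at $\lambda=\Lambda$. By \eqref{eq:inner}, they are smooth functions of $(\eps,\ell(\eps))$. At $\eps=0$, the same formula gives $Q_\pm$. Subtracting,
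\[
u_\pm-Q_\pm=\lambda^{1/2-\alpha}\big(G_1+\lambda^{2\alpha}G_2+\lambda^{2\alpha}G_3\log\lambda\big).
\]
Here each $G_j$ is a smooth function of $(\lambda,\eps,y)$ that vanishes at $\eps=y=0$ and is evaluated at $y=\ell(\eps)$, and $G_3=0$ unless $2\alpha\in\bbN$. Now apply Lemma~\ref{lem:taylor}.
\end{proof}

\section{Main proof}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We first look for functions $B_0,B_1$ on $V$ such that, for both signs,
\begin{equation}\label{eq:B}
u_\pm=B_0Q_\pm+B_1\,tDQ_\pm.
\end{equation}
Replace $\ell(x)$ in \eqref{eq:sigma} by an independent variable $y$, so that $\sigma=s(x,t)+c(x^mt)y$ is smooth in $(x,t,y)$. Let a superscript $\circ$ denote restriction to $x=y=0$, and put $\tau=\sigma-\sigma^\circ$. After division by $Q_\pm$, \eqref{eq:B} reads $F_\pm=B_0+B_1Y_\pm$, where, by \eqref{eq:upm},
\[
F_\pm=\Big(\frac{n^\circ}{n}\Big)^{1/2}\frac{g_\pm}{g_\pm^\circ}\,e^{\pm\omega\rho\tau},\qquad
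Y_\pm=\frac{tDQ_\pm}{Q_\pm}=\pm\omega\rho\,n^\circ+t\Big(\frac{Dg^\circ_\pm}{g^\circ_\pm}-\frac{Dn^\circ}{2n^\circ}-\frac\kappa4\Big).
\]
Split these as $F_\pm=F_\ev\pm\omega\rho F_\od$ and $Y_\pm=Y_\ev\pm\omega\rho Y_\od$. Since $g_\pm-1$ is flat, we have, modulo flat functions,
\[
F_\ev\equiv\Big(\frac{n^\circ}{n}\Big)^{1/2}\cosh(\omega\rho\tau),\quad
F_\od\equiv\Big(\frac{n^\circ}{n}\Big)^{1/2}\frac{\sinh(\omega\rho\tau)}{\omega\rho},\quad
Y_\ev\equiv-t\Big(\frac{Dn^\circ}{2n^\circ}+\frac\kappa4\Big),\quad
Y_\od\equiv n^\circ.
\]
The two hyperbolic functions are entire in $\rho^2=t$ and $\tau$. So all four functions are smooth in $(x,t,y)$.

At $t=0$, $Y_\od=1$. For $t>0$, $Y_\od$ is a nonvanishing multiple of the Wronskian of $Q_+$ and $Q_-$, which is constant. Hence $Q_\pm$ form a basis of $\calQ$, and $Y_\od$ vanishes nowhere. The solution of \eqref{eq:B} is
\[
B_1=F_\od/Y_\od,\qquad B_0=F_\ev-B_1Y_\ev,
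\]
and these are smooth in $(x,t,y)$. At $t=0$, we have $B_0=1$. At $x=y=0$, we have $F_\pm=1$, and so $B_0=1$ and $B_1=0$. Thus $(B_0-1)/t$ and $B_1$ are smooth and vanish at $x=y=0$. Restoring $y=\ell(x)$ and applying Lemma~\ref{lem:taylor},
\begin{equation}\label{eq:Bspace}
B_0-1\in tx\,\calA^{\calE_0},\qquad B_1\in x\,\calA^{\calE_0}\qquad\text{on }V.
\end{equation}

Given $Q=a_+Q_++a_-Q_-\in\calQ$, let $u=a_+u_++a_-u_-$. Choose a smooth $\chi_1(\lambda)$ equal to $0$ for $\lambda\leq2\Lambda$ and to $1$ for $\lambda\geq3\Lambda$. By \eqref{eq:B} and $t\lambda=t^{(\kappa+1)/(\kappa+2)}$,
\[
u=\big(1+\chi_1(B_0-1)\big)Q(\lambda)+t^{(\kappa+1)/(\kappa+2)}\chi_1B_1\,Q'(\lambda)+(1-\chi_1)(u-Q).
\]
Choose $\chi_2\in C_{\mathrm c}^\infty[0,\eps_0)$ equal to $1$ on $[0,\eps_0/2]$. Then \eqref{eq:main} holds for $h<h_0=(\eps_0/2)^{m/2}$, with
\[
\beta=\frac{\chi_1(B_0-1)}{\varrho_\ze\varrho_\fe},\qquad
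\gamma=\Big(\frac{t}{\varrho_\ze}\Big)^{(\kappa+1)/(\kappa+2)}\frac{\chi_1B_1}{\varrho_\fe},\qquad
\delta=\frac{\chi_2(\eps)(1-\chi_1)(u-Q)}{\varrho_\be^{1/2-\alpha}\varrho_\fe}.
\]
The ratios $t/\varrho_\ze$ and $x/\varrho_\fe$ are smooth and positive on $V$, and $\lambda/\varrho_\be$ and $\eps/\varrho_\fe$ are smooth and positive on $U$. So $\beta,\gamma\in\calA^{\calE_0}(M)$ by \eqref{eq:Bspace}, and $\delta\in\calA^{\calE_0,\calG}(M)$ by Proposition~\ref{prop:low}. The functions $\beta,\gamma$ do not depend on $Q$ and are supported in $\{\lambda\geq2\Lambda\}$, away from $\be$. The function $\delta$ is supported in $\{\lambda\leq3\Lambda,\ z\leq3Z/4\}$, away from $\ze\cup\ie$.
\end{proof}

\begin{remark}[Computing the expansions]
The expansion at $\ze$, and hence the joint expansion at $\ze\cap\fe$, is given by the recursion for $\nu_k$ and by \eqref{eq:sk}. The expansion at $\fe$ is obtained from \eqref{eq:upm} by differentiating $(1-K)^{-1}1$, and the series in Lemma~\ref{lem:frobenius}, in $\eps$ at $\eps=0$.
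\end{remark}

\appendix
\section{The initial value problem}\label{sec:ivp}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The reduction in \S\ref{sec:Langer} changes the initial data by a matrix independent of $h$, so we may assume $W=1$. Let
\[
\Theta(z,h)=\frac{2\omega}{m}\lambda^{m/2}=\frac{2\omega z^{m/2}}{mh},
\]
which is polyhomogeneous on $M$. The functions $e^{\mp\Theta}u_\pm$ are polyhomogeneous on $M\cap\{h<h_0\}$. On $V$, this follows from \eqref{eq:upm} and Lemma~\ref{lem:taylor}. On $U$, it follows from Lemma~\ref{lem:frobenius} and Proposition~\ref{prop:low}, since $e^{\mp\Theta}$ is a smooth function of $\lambda^{m/2}$ there.

By \eqref{eq:w}, $w_+Dw_--w_-Dw_+=-2\omega$. So the Wronskian of $w_+g_+$ and $w_-g_-$ is $-2\omega$ plus a flat function. Evaluated at $z=Z$, it is a smooth function of $h$ that is nonzero for $h<h_0$, after shrinking $h_0$. By \eqref{eq:upm}, the restrictions of $e^{\mp\Theta}u_\pm$ and $e^{\mp\Theta}\partial_zu_\pm$ to $z=Z$ are polyhomogeneous in $h$. Cramer's rule at $z=Z$ now gives, for $h<h_0$,
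\[
u=\sum_\pm e^{\pm(\Theta(z,h)-\Theta(Z,h))}\,\big(e^{\mp\Theta}u_\pm\big)\,\big(b_\pm(h)\,u(Z,h)+\tilde b_\pm(h)\,\partial_zu(Z,h)\big),
\]
with $b_\pm,\tilde b_\pm$ polyhomogeneous in $h$. This is of exponential-polyhomogeneous type. More precisely, if the exponents in the initial data are $\vartheta_j(h)$, then those in $u$ are $\vartheta_j(h)\pm(\Theta(z,h)-\Theta(Z,h))$.

For $h$ in a compact subinterval of $(0,\infty)$, the initial data are smooth in $h$. Lemma~\ref{lem:frobenius}, with $(z,h)$ in place of $(\lambda,\eps)$, shows that $u$ is polyhomogeneous there, with an index set at $\be$ that depends only on $\alpha$. The exponentials above and their reciprocals are also polyhomogeneous there. A partition of unity in $h$ completes the proof.
\end{proof}

\end{document}
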